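\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\prob}{\mathbf P}
\newcommand{\expect}{\mathbf E}

\title{Multigraph limits and sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolossv\'ary and R\'ath \cite{KR} characterized the limits of homomorphism densities of multigraphs, using Aldous' theorem on exchangeable arrays. We give a short, self-contained proof of their theorem. The limit object is an ordinary weak limit in $L^2$, taken after each multigraph has been sorted against a fixed list of step functions. No regularity lemma, energy increment, martingale or representation theorem is needed.
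\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A sequence of dense simple graphs converges if the density of every fixed graph in it has a limit. Lov\'asz and Szegedy \cite{LS06} represented these limits by measurable functions on the unit square, and characterized them by positivity conditions. Kolossv\'ary and R\'ath \cite{KR} extended both results to multigraphs with loops and unbounded edge multiplicities.

The difficult part of these theorems is the construction of the limit object. One would like to view the adjacency matrices as functions on the unit square and take a weak limit. In general this gives the wrong answer: randomly labeled balanced complete bipartite graphs converge weakly to the constant $\frac12$, which has positive triangle density. Subgraph densities are controlled by the cut norm, and the sets on which a cut norm is attained may oscillate faster and faster along the sequence.

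We remove the oscillation in advance. List all rational step functions $D_1,D_2,\dots$. For $r=1,2,\dots$, rearrange the graph, without undoing earlier work, so that its cut norm distance from $D_r$ is attained on a bounded number of intervals. Weak convergence controls integrals over such sets. Whatever the weak limit turns out to be, some $D_r$ is close to it, and the triangle inequality gives convergence in the cut norm.

\begin{itemize}
\item {\bf Section \ref{sec:def}} recalls the definitions of \cite{KR} and states its main result as Theorem \ref{thm:main}.
\item {\bf Section \ref{sec:sort}} carries out the argument above (Theorem \ref{thm:compact}). It treats countably many functions at once, which takes care of multiple edges and loops.
\item {\bf Section \ref{sec:proof}} proves Theorem \ref{thm:main} through the same cycle of implications as \cite{KR}. Once the limit object is constructed, each remaining implication is a short computation.
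\end{itemize}

Beyond basic integration and probability, we use two textbook facts. A bounded sequence in $L^2$ has a weakly convergent subsequence, and step functions are dense in $L^1$.

\medskip
Several other constructions of the limit object are known.

The construction in \cite{LS06,LS07} combines the weak regularity lemma of Frieze and Kannan \cite{FK} with martingale convergence. It is extended to decorated graphs, including multigraphs, in \cite{LS10,ADW}. The shortest version known to us is that of Regts and Schrijver \cite{RS}. They prove weak regularity by an energy argument, deduce total boundedness, and use weak compactness to prove completeness of the space and then of its quotient. A second route \cite{DJ,Austin}, followed in \cite{KR}, rests on the representation theorem of \cite{Aldous}. Elek and Szegedy \cite{ES} use ultraproducts.

The work closest to ours is that of Dole\v zal and Hladk\'y \cite{DH}, continued in \cite{DGHRR}. They also find the limit among weak limits of rearrangements, and they also move the sets that witness a cut norm into intervals. They do this to improve a given weak limit. They must therefore show that the move strictly improves an entropy or an order, and that an optimal weak limit exists. Here \emph{every} weak limit of the sorted sequence works, so both steps disappear.

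Rearranging nested partitions into intervals goes back to \cite{LS06,LS07}. Countably many functions of one variable are sorted simultaneously in \cite[Lemma 4.7]{JPS}. Choosing witnesses in advance for a countable list of tests is the idea of the downward L\"owenheim--Skolem theorem. Our contribution is to apply it to the cut norm, with all rational step functions as the tests; we have not seen this done elsewhere. Unlike the regularity method, it gives no quantitative bounds.

The auxiliary arguments are adaptations of known ones. Lemma \ref{lem:count} and the variance estimate in Subsection \ref{sub:da} follow \cite[Lemmas 4.1 and 2.4]{LS06}. The Gram matrix in Subsection \ref{sub:bc} follows \cite{LS06,KR}. Subsection \ref{sub:cd} is the usual idempotent computation in a graph algebra, see \cite{Lovasz}.

\section{Definitions and the main theorem}\label{sec:def}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[k]=\{1,\dots,k\}$. Multigraphs are finite, undirected and have at least one vertex. A multigraph on $[k]$ is described by its adjacency matrix, in which a loop contributes $2$ to the diagonal. These matrices form the set
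\[
\A_k=\{A\in\N_0^{k\times k}: A=A^T,\ A(i,i)\text{ is even for all } i\}.
\]
The number of edges, loops included, is $e(A)=\frac12\sum_{i,j}A(i,j)$. Let $\zero_k$ be the zero matrix. Let $\E_k\subseteq\A_k$ consist of the matrices with off-diagonal entries in $\{0,1\}$ and diagonal entries in $\{0,2\}$. The order $\le$ and the maximum $\vee$ of matrices are entrywise.

A \emph{multigraph parameter} is an isomorphism-invariant real function $f$ on multigraphs. We write $f(A)=f(F)$ when $A$ is an adjacency matrix of $F$. The \emph{M\"obius transform} of $f$ is
\[
f^\dagger(A)=\sum_{E\in\E_k}(-1)^{e(E)}f(A+E),\qquad A\in\A_k .
\]

In a \emph{$k$-labeled multigraph} ($k\ge0$), $k$ distinct vertices carry the labels $1,\dots,k$, and any others are unlabeled. The product $FF'$ of two of them is formed from disjoint copies by identifying vertices with equal labels. Between labeled vertices, and for loops at labeled vertices, we keep the larger of the two multiplicities. All other edges are retained. For $k=0$ the product is the disjoint union.

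\begin{definition}
A multigraph parameter $f$ is called
\begin{itemize}
\item \emph{normalized} if $f(\zero_1)=1$;
\item \emph{multiplicative} if $f(FF')=f(F)f(F')$ for disjoint unions;
\item \emph{non-defective} if, for each $k$, $f(A)\to0$ as $e(A)\to\infty$ with $A\in\A_k$;
\item \emph{reflection positive} if, for each $k\ge0$, the matrix $\big(f(FF')\big)_{F,F'}$ indexed by the $k$-labeled multigraphs is positive semidefinite.
\end{itemize}
\end{definition}

\begin{definition}
Let $F$ and $G$ have adjacency matrices $A\in\A_k$ and $B\in\A_n$. The \emph{homomorphism density} of $F$ in $G$ is
\[
t_\le(F,G)=\frac1{n^k}\sum_{\varphi:[k]\to[n]}
\ind\big[A(i,j)\le B(\varphi(i),\varphi(j))\text{ for all }i,j\big].
\]
We write $f\in\T$ if $f$ is non-defective and there are multigraphs $G_1,G_2,\dots$ with $t_\le(F,G_n)\to f(F)$ for every $F$.
\end{definition}

\begin{definition}
A \emph{multigraphon} is a function $W:[0,1]^2\times\N_0\to[0,1]$, measurable and with measurable restriction to $x=y$, such that for all $x,y,l$
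\[
W(x,y,l)=W(y,x,l),\qquad \sum_{l=0}^\infty W(x,y,l)=1,\qquad W(x,x,2l+1)=0 .
\]
For $F$ with adjacency matrix $A\in\A_k$ we put
\[
t_\le(F,W)=\int_{[0,1]^k}\prod_{1\le i\le j\le k}\ \sum_{l\ge A(i,j)}W(x_i,x_j,l)\dd x_1\cdots\dd x_k .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{KR}}]\label{thm:main}
Let $f$ be a multigraph parameter. Each of the following conditions implies the other three.
\begin{enumerate}[(a)]
\item $f$ belongs to $\T$.
\item $f=t_\le(\cdot,W)$ for some multigraphon $W$.
\item $f$ is reflection positive, as well as normalized, multiplicative and non-defective.
\item $f^\dagger\ge0$, and $f$ is normalized, multiplicative and non-defective.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\section{A compactness theorem for step kernels}\label{sec:sort}

Let $I=(0,1]$. By an interval we mean a set $(s,t]\subseteq I$. A \emph{kernel} is a bounded measurable function $K:I^2\to\mathbb R$, not necessarily symmetric. Its \emph{cut norm} is
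\[
\cut K=\sup_{S,T\subseteq I}\Big|\int_{S\times T}K\Big|\ \le\ \|K\|_1 ,
\]
where $S$ and $T$ are measurable. We call $K$ a \emph{step kernel} if $I$ is partitioned into finitely many intervals, its \emph{steps}, such that $K$ is constant on each product of two steps.

An \emph{interval exchange} is a bijection $\pi:I\to I$ that cuts $I$ into finitely many intervals and translates each of them. We put $K^\pi(x,y)=K(\pi(x),\pi(y))$. Interval exchanges form a group, preserve measure and cut norm, and take step kernels to step kernels.

\begin{theorem}\label{thm:compact}
Let $K_{n,m}:I^2\to[0,1]$, $n,m\in\N$, be step kernels. There are interval exchanges $\pi_n$, kernels $U_m:I^2\to[0,1]$ and a subsequence of the indices $n$ along which, for every $m$,
\[
K_{n,m}^{\pi_n}\to U_m\quad\text{weakly in $L^2(I^2)$ and in the cut norm.}
\]
\end{theorem}

\subsection{Preliminaries}

The cut norm of a step kernel is attained with $S$ and $T$ unions of steps. Indeed, $\int_{S\times T}K$ is bilinear in the proportions of the steps covered by $S$ and by $T$. Its absolute value is therefore maximized by proportions in $\{0,1\}$.

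\begin{lemma}\label{lem:count}
Let $K_{ij},K'_{ij}$, $1\le i\le j\le k$, be $[0,1]$-valued kernels, where those with $i=j$ do not depend on their second variable. Then
\[
\Big|\int_{I^k}\prod_{i\le j}K_{ij}(x_i,x_j)\dd x-\int_{I^k}\prod_{i\le j}K'_{ij}(x_i,x_j)\dd x\Big|
\le\sum_{i\le j}\cut{K_{ij}-K'_{ij}} .
\]
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that the two families differ in a single pair $(i,j)$. Put $K=K_{ij}-K'_{ij}$ and fix all variables except $x_i$ and $x_j$. The product of the other factors has the form $g(x_i)h(x_j)$ with $0\le g,h\le1$, where we take $h=1$ if $i=j$. In both cases the remaining integral is
\[
\int_{I^2}K(x,y)g(x)h(y)\dd x\dd y=\int_0^1\!\!\int_0^1\Big(\int_{\{g>s\}\times\{h>t\}}K\Big)\dd s\dd t ,
\]
and its absolute value is at most $\cut K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}

Fix a list $(m_1,D_1),(m_2,D_2),\dots$ of all pairs $(m,D)$ in which $m\in\N$ and $D:I^2\to[0,1]$ is a step kernel with rational values and rational endpoints of steps. Let $d_r$ be the number of steps of $D_r$, and put
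\[
c_0=1,\qquad c_r=4(c_{r-1}+d_r).
\]
These numbers depend only on the list.

\begin{lemma}[Sorting Lemma]\label{lem:sort}
Let $K_1,K_2,\dots$ be step kernels and $n\in\N$. There is an interval exchange $\pi$ such that, for every $r\le n$,
\begin{equation}\label{eq:witness}
\cut{K_{m_r}^\pi-D_r}=\Big|\int_{S_r\times T_r}(K_{m_r}^\pi-D_r)\Big|
\end{equation}
for some sets $S_r,T_r$ that are unions of at most $c_r$ intervals each.
\end{lemma}

\begin{proof}
We build $\pi$ in $n$ rounds, together with a partition of $I$ into intervals. Initially $\pi$ is the identity and the partition is $\{I\}$. Round $r$ is as follows.
\begin{enumerate}
\item Refine the partition by the steps of $D_r$.
\item Choose finite unions of intervals $S,T$ on which the cut norm of the step kernel $K_{m_r}^\pi-D_r$ is attained. They divide each part into at most four pieces, according to membership in $S$ and in $T$.
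\item Gather each piece into an interval. That is, choose an interval exchange $\rho$ that maps every part onto itself and under which the preimage of every piece is an interval. These preimages form the new partition. Replace $\pi$ by $\pi\circ\rho$, and put $S_r=\rho^{-1}(S)$, $T_r=\rho^{-1}(T)$.
\end{enumerate}
By induction the new partition has at most $c_r$ parts, and $S_r,T_r$ are unions of parts. Since $D_r^\rho=D_r$, we have
\[
K_{m_r}^{\pi\circ\rho}-D_r=(K_{m_r}^\pi-D_r)^\rho ,
\]
so \eqref{eq:witness} holds at the end of round $r$. The exchange used in any later round maps each part of the partition of round $r$ onto itself. It therefore fixes $D_r$, $S_r$ and $T_r$, and changes neither side of \eqref{eq:witness}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\pi_n$ be given by Lemma \ref{lem:sort}, applied to $K_{n,1},K_{n,2},\dots$ and $n$. By weak compactness and a diagonal argument, pass to a subsequence along which $K_{n,m}^{\pi_n}$ has a weak limit $U_m$ for every $m$. Testing against indicators shows that $0\le U_m\le1$ almost everywhere, so we may assume this everywhere.

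Fix $m$ and $\varepsilon>0$, and abbreviate $K_n=K_{n,m}^{\pi_n}$, $U=U_m$. Step kernels with rational data are dense in $L^1$, so there is an $r$ with $m_r=m$ and $\|U-D_r\|_1\le\varepsilon$. For $n\ge r$ let $R_n$ be the set $S_r\times T_r$ that Lemma \ref{lem:sort} provides for $K_n$. Then
\begin{equation}\label{eq:key}
\cut{K_n-U}\le\cut{K_n-D_r}+\varepsilon
=\Big|\int_{R_n}(K_n-D_r)\Big|+\varepsilon
\le\Big|\int_{R_n}(K_n-U)\Big|+2\varepsilon .
\end{equation}

The last integral tends to $0$. To see this, fix $q\in\N$ and round the endpoints of the intervals defining $R_n$ down to multiples of $1/q$. This changes $R_n$ by a set of measure at most $4c_r/q$, and $|K_n-U|\le1$. There are only finitely many possible rounded sets, and on each of them the integral of $K_n-U$ tends to $0$ by weak convergence. Hence $\limsup_n|\int_{R_n}(K_n-U)|\le4c_r/q$ for every $q$.

Now \eqref{eq:key} gives $\limsup_n\cut{K_n-U}\le2\varepsilon$, and $\varepsilon$ was arbitrary.
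\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The implication $(a)\Rightarrow(b)$}\label{sub:ab}

Let $f$ be non-defective and suppose that $t_\le(\cdot,G_n)\to f$. Let $G_n$ have $N_n$ vertices and adjacency matrix $B_n$. Put $b_n(x,y)=B_n(\lceil N_nx\rceil,\lceil N_ny\rceil)$ and, for $l\in\N_0$,
\[
H_{n,l}(x,y)=\ind[b_n(x,y)\ge l],\qquad L_{n,l}(x)=\ind[b_n(x,x)\ge l].
\]
We regard $L_{n,l}$ as a step kernel that ignores its second variable. If $F$ has adjacency matrix $A\in\A_k$, then
\begin{equation}\label{eq:finite}
t_\le(F,G_n)=\int_{I^k}\prod_{i<j}H_{n,A(i,j)}(x_i,x_j)\prod_iL_{n,A(i,i)}(x_i)\dd x .
\end{equation}
This remains true when $b_n$ is replaced by $b_n^{\pi_n}$ for an interval exchange $\pi_n$. By Theorem \ref{thm:compact} we may therefore assume, after passing to a subsequence, that $H_{n,l}\to H_l$ and $L_{n,l}\to L_l$ for every $l$, weakly and in the cut norm.

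Weak limits preserve linear equations and inequalities. So we may take $L_l$ to depend only on $x$, and almost everywhere we have
\begin{equation}\label{eq:relations}
\begin{aligned}
&1=H_0\ge H_1\ge\dots\ge0, &\qquad& H_l(x,y)=H_l(y,x),\\
&1=L_0\ge L_1\ge\dots\ge0, && L_{2l+1}=L_{2l+2}.
\end{aligned}
\end{equation}
The last relation holds because $b_n(x,x)$ is even. Lemma \ref{lem:count} lets us pass to the limit in \eqref{eq:finite}:
\begin{equation}\label{eq:limit}
f(F)=\int_{I^k}\prod_{i<j}H_{A(i,j)}(x_i,x_j)\prod_iL_{A(i,i)}(x_i)\dd x .
\end{equation}

In particular, $\int H_l$ is the value of $f$ on two vertices joined by $l$ edges, and $\int L_{2l}$ is its value on one vertex with $l$ loops. Both tend to $0$, because $f$ is non-defective. By monotonicity,
\begin{equation}\label{eq:vanish}
H_l\to0,\qquad L_l\to0\qquad(l\to\infty)
\end{equation}
almost everywhere.

Choose Borel versions of $H_l$ on $[0,1]^2$ and of $L_l$ on $[0,1]$. On the exceptional null sets, taken symmetric in the case of $H$, redefine the functions to be $1$ for $l=0$ and $0$ for $l\ge1$. Then \eqref{eq:relations} and \eqref{eq:vanish} hold everywhere, and so
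\[
W(x,y,l)=
\begin{cases}
H_l(x,y)-H_{l+1}(x,y)&\text{if }x\ne y,\\
L_l(x)-L_{l+1}(x)&\text{if }x=y
\end{cases}
\]
is a multigraphon. The tail sum $\sum_{l\ge a}W(x,y,l)$ equals $H_a(x,y)$ for $x\ne y$ and $L_a(x)$ for $x=y$. Almost every point of $I^k$ has distinct coordinates, so \eqref{eq:limit} says that $f(F)=t_\le(F,W)$.

\subsection{The implication $(b)\Rightarrow(c)$}\label{sub:bc}

Let $f=t_\le(\cdot,W)$. Take independent uniform points $\xi_1,\xi_2,\dots$ of $[0,1]$. Given these, choose the numbers $X(i,j)=X(j,i)$, $i\le j$, independently with laws $W(\xi_i,\xi_j,\cdot)$. For a multigraph $F$ with $V(F)\subseteq\N$ and adjacency matrix $A$, let $\Omega_F$ be the event that $X(i,j)\ge A(i,j)$ for all $i,j\in V(F)$. Then
\[
f(F)=\prob(\Omega_F).
\]
Thus $f$ is normalized. It is multiplicative because disjoint vertex sets give independent events. It is non-defective because, for $V(F)=[k]$, the event $\Omega_F$ forces the finite random variable $\frac12\sum_{i,j\le k}X(i,j)$ to be at least $e(A)$.

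Fix $k\ge0$, and let $\mathcal F$ be the $\sigma$-algebra generated by the $\xi_i$ and $X(i,j)$ with $i,j\le k$. Given a $k$-labeled $F$, identify its labeled vertices with $[k]$ and place the others at distinct integers above $k$. By symmetry, $Y_F=\prob(\Omega_F\mid\mathcal F)$ does not depend on the placement.

For two $k$-labeled multigraphs $F$ and $F'$, possibly equal, use disjoint placements. Since gluing takes the maximum of multiplicities, $\Omega_{FF'}=\Omega_F\cap\Omega_{F'}$. These two events are independent given $\mathcal F$: their conditions inside $[k]$ are $\mathcal F$-measurable, and their other conditions involve disjoint sets of new points $\xi_i$ and new entries of $X$. Hence $f(FF')=\expect(Y_FY_{F'})$. This is a Gram matrix, so $f$ is reflection positive.

\subsection{The implication $(c)\Rightarrow(d)$}\label{sub:cd}

Let $A\in\A_k$, and regard the matrices $A+E$, $E\in\E_k$, as $k$-labeled multigraphs with no unlabeled vertex. The product of $A+E$ and $A+E'$ is $A+(E\vee E')$. Reflection positivity, applied to the coefficients $(-1)^{e(E)}$, gives
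\[
0\le\sum_{E,E'\in\E_k}(-1)^{e(E)+e(E')}f\big(A+(E\vee E')\big)=f^\dagger(A).
\]
For the equality, collect the terms with $E\vee E'=C$. Each edge or loop of $C$ lies in $E$ only, in $E'$ only, or in both, and so contributes a factor $-1-1+1=-1$. The coefficient of $f(A+C)$ is therefore $(-1)^{e(C)}$.

\subsection{The implication $(d)\Rightarrow(a)$}\label{sub:da}

We first invert the M\"obius transform. For functions on $\A_n$ and $i\le j$, let $\tau_{ij}$ be the operator that adds to the argument one edge between $i$ and $j$ (a loop if $i=j$). These operators commute, and $f^\dagger=\prod_{i\le j}(1-\tau_{ij})f$. Therefore
\[
\prod_{i\le j}(1+\tau_{ij}+\dots+\tau_{ij}^{q-1})f^\dagger(A)
=\prod_{i\le j}(1-\tau_{ij}^q)f(A)
=\sum_{E\in\E_n}(-1)^{e(E)}f(A+qE).
\]
Let $q\to\infty$. The left side increases to the sum of $f^\dagger(B)$ over all $B\ge A$, since $f^\dagger\ge0$. On the right the terms with $E\ne\zero_n$ tend to $0$, since $f$ is non-defective. Thus
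\begin{equation}\label{eq:inversion}
\sum_{B\in\A_n,\ B\ge A}f^\dagger(B)=f(A).
\end{equation}
As $f(\zero_n)=f(\zero_1)^n=1$, the function $f^\dagger$ is a probability distribution on $\A_n$. Let $G_1,G_2,\dots$ be independent random multigraphs, the adjacency matrix $B_n$ of $G_n$ having this distribution. By \eqref{eq:inversion}, $\prob(B_n\ge A)=f(A)$ for $A\in\A_n$. In particular $0\le f\le1$.

Let $F$ have $k\le n$ vertices. An injective map $\varphi:[k]\to[n]$ is counted in $t_\le(F,G_n)$ exactly when $B_n\ge A'$, where $A'$ is the adjacency matrix of the image of $F$ together with $n-k$ isolated vertices. This event has probability $f(A')=f(F)$. The proportion of non-injective maps is at most $\binom k2/n$, so
\[
\big|\expect\,t_\le(F,G_n)-f(F)\big|\le\frac1n\binom k2 .
\]
Apply this to $F$ and to the disjoint union $FF$. Since $t_\le(FF,G_n)=t_\le(F,G_n)^2$ and $f(FF)=f(F)^2$, we obtain for $n\ge2k$
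\[
\expect\Big[\big(t_\le(F,G_n)-f(F)\big)^2\Big]\le\frac1n\binom{2k}2+\frac2n\binom k2\le\frac{3k^2}n .
\]
Hence $\sum_n\big(t_\le(F,G_{n^2})-f(F)\big)^2$ has finite expectation, and $t_\le(F,G_{n^2})\to f(F)$ almost surely. There are only countably many $F$, so some realization of the sequence $(G_{n^2})$ works for all of them. As $f$ is non-defective, $f\in\T$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
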